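\documentclass[11pt,a4paper,notitlepage]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{divlem}[thm]{Divisor Lemma}
\newtheorem{numlem}[thm]{Numerator Lemma}
\newtheorem{movlem}[thm]{Moving Lemma}
\newtheorem{deglem}[thm]{Degree Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{np*}{Norm Principle}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nrd}{\mathrm{Nrd}}
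\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\tw}[1]{{}_{\xi}#1}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Products of symbols and Brauer classes\\ have norm varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Brauer classes are split generically by Severi--Brauer varieties, and mod $p$ symbols are split $p$-generically by Rost's norm varieties. We show that, in characteristic zero, the product of a symbol of any degree with any Brauer class of exponent $p$ has a $p$-generic splitting variety, and we determine its least dimension in the generic case. We deduce a norm principle for annihilators of symbols in degree two, a description of the Rost kernel of a tensor product of symbol algebras, and bounds on Pfister numbers, up to odd degree extensions, for forms in $I^n$ divisible by an $(n-3)$-fold Pfister form.
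\end{abstract}

\tableofcontents

\section*{Introduction}

Many statements about quadratic forms are proved by passing to a universal case. Zibrowius, for example, verifies the $\lambda$-identities for symmetric representations by reducing to the split orthogonal groups \cite{Zib15}. Over a field, the $\gamma$-filtration of the resulting $\lambda$-structure is the filtration by the powers $I^n$ of the fundamental ideal \cite{Zib18}. For $n\le3$, the forms of a given dimension in $I^n$ again have a universal case: they are the twisted forms of one symmetric representation of an orthogonal, special orthogonal or spin group. This is why their Pfister numbers are bounded \cite[\S4]{BRV10}.

To go further, one needs to express the vanishing of a class in $I^n/I^{n+1}$, or more generally in mod $p$ Galois cohomology, by the existence of points on a single variety. Severi--Brauer varieties do this for all classes of degree two. Rost's norm varieties do it for symbols of any degree, up to extensions of degree prime to $p$ \cite{Ros02,SJ06,HW09}. For other classes the question is discussed by Krashen \cite{Kra16}. Demarche and Florence show that a countable family of varieties always suffices \cite{DF20}.

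This article gives a common generalization of the two known constructions. Put
\[
  D(m,r):=p^m(p^r-1)+r(p^m-1).
\]

\begin{thm*}
Let $k$ be a field of characteristic zero containing a primitive $p$-th root of unity $\zeta$. Let $\sigma\in\HH^m(k)$ be a symbol, $m\ge1$, and let $\beta\in\HH^2(k)$ be any class, written as a sum of $r\ge 1$ symbols. Then $\sigma\cup\beta$ has a projective $p$-generic splitting variety of dimension $D(m,r)$.

If the $m+2r$ entries of these symbols are algebraically independent over $\Q(\zeta)$ and generate $k$, then no $p$-generic splitting variety has smaller dimension.
\end{thm*}

Note that $D(0,r)=p^r-1$ is the dimension of a Severi--Brauer variety, and that $D(m,1)=p^{m+1}-1$ is the dimension of a norm variety. For $p=2$, the values $D(1,r)=3,8,17$ for $r=1,2,3$ are the dimensions of the generalized Rost motives of generic torsors under the simply connected groups of types $G_2$, $D_6$ and $E_7$ \cite{PSZ08}. Our construction uses no such groups.

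The points of our varieties also record why the product vanishes. The resulting statement holds in every characteristic different from $p$.

\begin{np*}
There is an integer $N=N(p,m,r)$ with the following property. Let $F$ be a $p$-special field, let $\sigma\in\HH^m(F)$ be a symbol, $m\ge1$, and let $\beta\in\HH^2(F)$ be a sum of $r$ symbols. Then $\sigma\cup\beta=0$ if and only if
\[
  \beta=\sum_{i=1}^N(x_i,y_i)\qquad\text{with}\qquad\sigma\cup(x_i)=0\ \text{ for all }i.
\]
For $m=1$ one can take $N=r$.
\end{np*}

The point is the bound. For $p=2$, the description of the annihilator of $\sigma$ without a bound is due to Orlov, Vishik and Voevodsky \cite{OVV07}.

The case $m=1$ describes the Rost kernel $\{c\in F^\times\mid(c)\cup[\mathcal A]=0\}$ of a tensor product $\mathcal A$ of $r$ symbol algebras of degree $p$. Suslin conjectured that this kernel is $F^{\times p}\,\Nrd(\mathcal A^\times)$ \cite[Conjecture~24.6]{Sus85}. That is true for $r=1$ \cite{MS82} and for biquaternion algebras \cite{KLST95}, but false for products of three quaternion algebras \cite{Mer95}; see also \cite{HuWu}. Over a $p$-special field, the Norm Principle gives a replacement for all $p$ and $r$: \emph{an element $c$ lies in the Rost kernel if and only if $\mathcal A$ has a decomposition into $r$ symbol algebras such that $c$ is a reduced norm of every factor.}

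For quadratic forms, we obtain a universal case in every degree, under a divisibility hypothesis.

\begin{cor*}
For all $m\ge1$ and $d$ there is an integer $d'$ with the following property. Let $\pi$ be an $m$-fold Pfister form and $\tau$ a form of dimension $d$ over a field $F$ of characteristic not two, with $\pi\otimes\tau\in I^{m+3}F$. Then over some extension $E/F$ of odd degree, $\pi\otimes\tau$ is Witt equivalent to $\pi\otimes\tau'$ for a form $\tau'\in I^3E$ of dimension at most $d'$.
\end{cor*}

Thus $\tau'$ comes from a torsor under a spin group of bounded rank. By \cite[\S4]{BRV10}, the Pfister number of $(\pi\otimes\tau)_E$ in $I^{m+3}E$ is bounded in terms of $d$, $m$ and the prime field.

These results fall short of a complete answer in two respects. We do not know whether an arbitrary class of degree four or more has a $p$-generic splitting variety, and we cannot remove the extensions of degree prime to $p$.

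\paragraph{Terminology.}
A \textbf{$p$-generic splitting variety} of $\alpha\in\HH^n(k)$ is a smooth, geometrically connected $k$-variety $X$ such that, for every extension $F/k$, the class $\alpha_F$ vanishes if and only if $X_F$ has a zero-cycle of degree prime to $p$. A field is \textbf{$p$-special} if all its finite extensions have $p$-power degree.

\paragraph{Outline.}
Section~\ref{sec:split} replaces the class by a universal one for an elementary abelian group $G$. In Section~\ref{sec:num} we attach a polynomial, its \emph{numerator}, to every $G$-variety that splits this class. It is computed from fixed points, and the variety is $p$-generic if its numerator is a non-zero constant. In Section~\ref{sec:unit} we show that the numerators generate an ideal that is stable under divided differences. An argument with Dickson invariants, given in the appendix, shows that it is the unit ideal. Section~\ref{sec:compl} contains the lower bound on the dimension and the proof of the Corollary.

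Several ideas are borrowed. Applying Milnor operations to a class of weight $n-1$ and degree $n$ is Voevodsky's method \cite{Voe11}. Changing a presentation by norms that vary in a projective family is the mechanism of Rost's chain lemma, and Rost also computes characteristic numbers from fixed points \cite{Ros02,HW09}. Ideals stable under divided differences in characteristic $p$ were studied by Kac and Peterson \cite{KP85}. We use the norm residue theorem, so the case $r=1$ is not an independent construction of norm varieties.

\paragraph{Notation and conventions.}
The prime $p$ is fixed. Fields have characteristic different from $p$ and come with a primitive $p$-th root of unity $\zeta$, which identifies $\mu_p$ with $\Z/p$. We write $\HH^n(F)$ for $\HH^n(F,\Z/p)$, and $(x_1,\dots,x_n)$ for a symbol. Varieties are quasi-projective and equidimensional. Resolutions of singularities are the functorial ones of \cite[Theorem~3.36]{Kol07}. They are projective, are isomorphisms over the smooth locus, and commute with smooth morphisms. In particular, they are equivariant.

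The sign $\doteq$ means equality up to a factor in $\F_p^\times$. For an $\F_p$-vector space $V$ with basis $v_1,\dots,v_n$, let $e_V\in\Sym V$ be the product of all non-zero vectors. The Moore determinant $M(v_1,\dots,v_n):=\det(v_i^{p^{j-1}})$ satisfies $M(v_1,\dots,v_n)^{p-1}\doteq e_V$.

\section{Splitting varieties}\label{sec:split}

\subsection{Certificates}

Let $\sigma\in\HH^m(F)$ and $\beta\in\HH^2(F)$. A \textbf{certificate of length $N$} for $(\sigma,\beta)$ is a presentation $\beta=\sum_{i=1}^N(x_i,y_i)$ with $\sigma\cup(x_i)=0$ for all $i$. If a certificate exists, then $\sigma\cup\beta=0$.

Suppose that $E$ is a complete discretely valued field with residue field $F$. The choice of a uniformizer defines a specialization homomorphism of graded rings $\HH^*(E)\to\HH^*(F)$, left inverse to the unramified lift $\HH^*(F)\to\HH^*(E)$. Hence, if the lift of $(\sigma,\beta)$ has a certificate of length $N$, so does $(\sigma,\beta)$.

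\subsection{The universal class}

Fix $m\ge0$ and $r\ge1$. Let $k_0:=\Q(\zeta)\subset\C$ and $G:=\mu_p^{m+2r}$. We write the character group $G^*$ additively, and call its standard basis
\[
  c_1,\dots,c_m,\quad a_1,\dots,a_r,\quad b_1,\dots,b_r.
\]
A $G$-torsor over a field $F\supset k_0$ is a linear map $\xi\colon G^*\to\HH^1(F)$. Put
\[
  \sigma(\xi):=\xi(c_1)\cup\dots\cup\xi(c_m),\qquad
  \beta(\xi):=\sum_l\xi(a_l)\cup\xi(b_l),\qquad
  \alpha(\xi):=\sigma(\xi)\cup\beta(\xi).
\]
The twist of a $G$-variety $Z$ over $k_0$ by $\xi$ is denoted $\tw Z$.

\begin{defn}
A $G$-variety $Z$ over $k_0$ is \textbf{splitting} if $\alpha(\xi)=0$ whenever $\tw Z(F)\ne\emptyset$. It is \textbf{$N$-certified} if $(\sigma(\xi),\beta(\xi))$ has a certificate of length $N$ whenever $\tw Z(F)\neq\emptyset$. It is \textbf{certified} if it is $N$-certified for some $N$.
\end{defn}

Certified varieties are splitting, and all these properties pass to $G$-stable subvarieties.

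\begin{lem}\label{lem:open}
If a smooth $G$-variety $Z$ has a dense $G$-stable open subset that is splitting, or $N$-certified, then $Z$ has the same property.
\end{lem}
\begin{proof}
By smoothness, an $F$-point of $\tw Z$ lifts to an $F(\!(t)\!)$-point of the twisted open subset. Now specialize.
\end{proof}

Write $G=H\times A$, where $H$ is the common kernel of the $a_l$ and $A$ is the common kernel of the $c_i$ and $b_l$. Then $H^*=C\oplus B$, with $C$ spanned by the $c_i$ and $B$ by the $b_l$.

\begin{lem}\label{lem:iso}
Let $Z$ be a smooth projective splitting variety.
\begin{enumerate}
\item[(a)] If a subgroup $G'\subset G$ fixes a point of $Z(\C)$, then the alternating form $c_1\wedge\dots\wedge c_m\wedge\sum_l a_l\wedge b_l$ restricts to zero on $G'$.
\item[(b)] The group $A$ permutes the connected components of $Z(\C)^H$ freely.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $F$ be an iterated Laurent series field over $\C$ whose variables correspond to a basis of $G'^*$. Then $\HH^*(F)=\Lambda^*(G'^*)$. If $\xi$ is induced from the tautological $G'$-torsor over $F$, then $\tw Z$ has a rational point, and $\alpha(\xi)$ is the restricted form.

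(b) Suppose that $0\ne g=(g_1,\dots,g_r)\in A\cong\F_p^r$ stabilizes a component $Y$. Let $\langle g\rangle$ act on $Y\times\mathbb A^1$, faithfully on the second factor, and let $E$ be the field of invariant rational functions. The resulting cyclic extension of $E$ has a non-zero class $\epsilon\in\HH^1(E)$, and the twist of $Y$ by $\epsilon$ has an $E$-point. Over $F:=E(\!(t_1)\!)\cdots(\!(t_{m+r})\!)$, define
\[
  \xi(c_i):=(t_i),\qquad \xi(b_l):=(t_{m+l}),\qquad \xi(a_l):=g_l\,\epsilon.
\]
As $H$ acts trivially on $Y$, the variety $\tw Z$ has an $F$-point. But $\alpha(\xi)=\pm\epsilon\cup\sum_lg_l\,(t_1,\dots,t_m,t_{m+l})$ is non-zero, as one sees by taking residues.
\end{proof}

\section{The numerator of a splitting variety}\label{sec:num}

In this section, $Z$ denotes a smooth projective splitting variety. Topological cohomology always refers to complex points.

\subsection{A fixed point invariant}

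Via first Chern classes, we view
\[
  R:=\Sym H^*=\F_p[c_1,\dots,c_m,b_1,\dots,b_r]
\]
as a subring of $\HH^*(BH;\F_p)$, graded so that characters have degree one. The larger ring is a free $R$-module with a basis containing $1$.

Let $Y$ be a component of $Z(\C)^H$, with normal bundle $\N_Y$. The equivariant Euler class $e(\N_Y)\in\HH^*(Y;\F_p)\otimes R$ becomes invertible when $e_{H^*}$ is inverted. Define
\[
  \ell(Z):=\sum_Y\int_Y\frac1{e(\N_Y)}\quad\in R[e_{H^*}^{-1}],
\]
where $Y$ runs through a set of representatives of the $G$-orbits of components. This does not depend on the representatives, and it depends only on the complex $G$-manifold $Z(\C)$. It is homogeneous of degree $-\dim Z$.

\begin{defn}
Let $\Delta:=M(c_1,\dots,c_m)^{r-1}\,M(c_1,\dots,c_m,b_1,\dots,b_r)$. The \textbf{numerator} of $Z$ is
\[
  \psi(Z):=\Delta^{p-1}\,\ell(Z).
\]
\end{defn}

We have $\Delta^{p-1}\doteq e_C^{r-1}e_{C\oplus B}$. This polynomial has degree $D:=D(m,r)$, so $\psi(Z)$ is homogeneous of degree $D-\dim Z$.

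For an automorphism $t$ of $G$, let $Z^t$ be the manifold $Z(\C)$ on which $g$ acts as $t(g)$. If $t(H)=H$ and the induced map $t^*$ on $H^*$ preserves $C$, then $t^*$ fixes $\Delta^{p-1}$, and so
\begin{equation}\label{eq:twist}
  \psi(Z^t)=t^*\psi(Z).
\end{equation}

\begin{divlem}\label{lem:div}
Let $f$ be a rational function on $Z$ that is semi-invariant for a character $\chi$. Suppose that its divisor is $Z_0-Z_1$, with $Z_0$ and $Z_1$ smooth. Then
\[
  \psi(Z_0)-\psi(Z_1)=\pm\chi|_H\cdot\psi(Z).
\]
\end{divlem}
\begin{proof}
At a fixed point in $Z_i$, the group $H$ acts on the normal line of $Z_i$ either non-trivially or trivially. Accordingly, a component $Y$ of $Z(\C)^H$ is either contained in $Z_i$ or transversal to it. In both cases, the contribution of $Y\cap Z_i$ to $\ell(Z_i)$ is $\int_Y[Z_i]/e(\N_Y)$, where $[Z_i]$ is the $H$-equivariant class of the divisor. By Lemma~\ref{lem:iso}(b), representatives of the orbits of components for $Z$ cut out representatives for $Z_i$. Finally, $[Z_0]-[Z_1]=\pm\chi|_H$.
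\end{proof}

\subsection{Constant numerators and zero-cycles}

\begin{numlem}\label{lem:num}
Assume $m\ge1$.
\begin{enumerate}
\item[(a)] The numerator $\psi(Z)$ lies in $R$.
\item[(b)] If $\psi(Z)\in\F_p^\times$, then $\tw Z$ has a zero-cycle of degree prime to $p$ for every torsor $\xi$ with $\alpha(\xi)=0$.
\end{enumerate}
\end{numlem}

The proof has three steps. We construct $r$ cycles that become divisible by $p$ when $\alpha(\xi)$ vanishes, divide them by $p$ in equivariant cohomology, and compute a product of the quotients by localization. Put $n:=m+2$.

\begin{proof}[Step 1: the cycles]\renewcommand{\qedsymbol}{}
Let $V$ be a smooth variety over an extension of $k_0$. By the norm residue theorem in its Beilinson--Lichtenbaum form \cite{Voe11}, the motivic complex $\Z/p(n-1)$ is the truncation $\tau_{\le n-1}$ of the Zariski push-forward of the \'etale sheaf $\Z/p$. Hence there is a natural exact sequence
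\[
  0\to\HH^{n,n-1}(V,\Z/p)\to\HH^n_{\text{\'et}}(V,\Z/p)\to\HH^0(V,\mathcal H^n),
\]
where $\mathcal H^n$ is the Zariski sheaf associated with $\HH^n_{\text{\'et}}$. Its sections are determined by their values at the generic points. So a class $\alpha\in\HH^n_{\text{\'et}}(V,\Z/p)$ that vanishes at the generic points has a unique preimage $\delta$ of weight $n-1$.

Let $Q_0$ be the Bockstein and $Q_{t+1}:=P^{p^t}Q_t-Q_tP^{p^t}$, where the $P^i$ are the motivic reduced powers \cite{Voe03}. The operation $Q_t$ has bidegree $(2p^t-1,p^t-1)$. Under Betti realization it becomes the topological Milnor operation, up to sign; see \cite{Voe10,BJ15}. For $1\le i\le r$, put
\[
  Q^{(i)}:=Q_1Q_2\cdots Q_{m-1}\,Q_{m-1+i},\qquad d_i:=1+p+\dots+p^{m-1}+p^{m-1+i},
\]
and
\[
  x_i(V,\alpha):=Q^{(i)}\delta\quad\in\HH^{2d_i,d_i}(V,\Z/p)=\CH^{d_i}(V)/p.
\]
These classes commute with pull-backs and field extensions, and they vanish if $\alpha=0$. Note that $(p-1)\sum_id_i=D$.

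We apply this to $V=(Z\times U)/G$, where $U=(\mathbb A^K\setminus0)^{m+2r}$ with $K$ large, and to the class $\alpha$ of the torsor $Z\times U\to V$. It vanishes at the generic points because $Z$ is splitting. In the degrees that concern us, the Chow groups and the cohomology of $V$ are the $G$-equivariant ones of $Z$. Choose integral lifts
\[
  X_i\in\CH^{d_i}_G(Z)
\]
of the $x_i(V,\alpha)$. The class of $X_i$ in $\HH^{2d_i}_G(Z;\F_p)$ is the pull-back of $Q^{(i)}\alpha$ from $BG$.

Every torsor $\xi$ is the fibre of $U\to U/G$ over a rational point, and the fibre of $V$ over that point is $\tw Z$. If $\alpha(\xi)=0$, then the restriction of $X_i$ to $\tw Z$ is divisible by $p$ in $\CH^{d_i}(\tw Z)$.
\end{proof}

\begin{proof}[Step 2: division by $p$]\renewcommand{\qedsymbol}{}
Let $\lambda_{li}\in R$ be the determinant of the $(m+1)\times(m+1)$ matrix with rows
\[
  \bigl(\chi,\chi^p,\dots,\chi^{p^{m-1}},\chi^{p^{m-1+i}}\bigr),\qquad\chi=c_1,\dots,c_m,b_l.
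\]
Sylvester's identity for bordered minors gives $\det(\lambda_{li})=\Delta$. We construct classes $\Theta_i\in\HH^{2d_i}_H(Z;\Z)$ and units $\kappa_i\in\F_p^\times$ such that
\begin{equation}\label{eq:theta}
  p\,\Theta_i=X_i,\qquad\qquad g^*\Theta_i\equiv\Theta_i+\kappa_i\sum_lg_l\lambda_{li}\pmod p
\end{equation}
for all $g=(g_l)\in A\cong\F_p^r$.

Let $Z_H$ be the Borel construction for $H$. The lattice $\Z^r$ acts on $Z_H\times\mathbb R^r$, through $A$ on the first factor and by translations on the second. The quotient is the Borel construction for $H\times\Z^r$. It maps to the Borel construction for $G$, and to $BH\times(S^1)^r$. We identify singular cochains on the quotient with invariant cochains on $Z_H\times\mathbb R^r$.

Let $f_l$ be the $0$-cochain given by the integer part of the $l$-th coordinate. Then $g^*f_l=f_l+g_l$ for $g\in\Z^r$, and the invariant cocycles $s_l:=df_l$ represent the generators of $\HH^1((S^1)^r;\Z)$.

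For a character $\chi$ of $H$, let $u_\chi\in\HH^1(BH;\F_p)$ be the class with Bockstein $\chi$. On $BH\times(S^1)^r$ we have $\alpha\doteq\sum_ls_l\,u_{c_1}\cdots u_{c_m}u_{b_l}$. The $Q_t$ are graded derivations that kill $s_l$ and $R$, and they send $u_\chi$ to $\pm\chi^{p^t}$. Therefore
\[
  Q^{(i)}\alpha=\sum_ls_l\,y_{li}\qquad\text{with}\qquad y_{li}\in\HH^{2d_i-1}(BH;\F_p),\quad Q_0y_{li}=-\kappa_i\lambda_{li},
\]
for units $\kappa_i$ that do not depend on $l$.

Choose integral cochains $\hat y_{li}$ on $BH$ that lift cocycles representing the $y_{li}$. Then $d\hat y_{li}=p\,\hat\lambda_{li}$, where $\hat\lambda_{li}$ is an integral cocycle whose reduction represents $-\kappa_i\lambda_{li}$. By Step~1, the class $X_i$ is represented by an invariant integral cocycle of the form
\[
  \hat X_i=\sum_ls_l\cup\hat y_{li}+p\,\hat\theta_i,
\]
with $\hat\theta_i$ an invariant integral cochain. From $d\hat X_i=0$ we obtain $d\hat\theta_i=\sum_ls_l\cup\hat\lambda_{li}$. Hence
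\[
  \hat\Theta_i:=\hat\theta_i-\sum_lf_l\cup\hat\lambda_{li}
\]
is a cocycle on $Z_H\times\mathbb R^r\simeq Z_H$. It satisfies
\[
  p\,\hat\Theta_i=\hat X_i-d\Bigl(\sum_lf_l\cup\hat y_{li}\Bigr),\qquad
  g^*\hat\Theta_i=\hat\Theta_i-\sum_lg_l\hat\lambda_{li}.
\]
Its class $\Theta_i$ has the properties \eqref{eq:theta}.
\end{proof}

\begin{proof}[Step 3: localization]
Let $\int^H_Z\colon\HH^*_H(Z;\F_p)\to\HH^*(BH;\F_p)$ be the push-forward. Consider a class $\omega=\eta\prod_i\Theta_i^{n_i}$, where $\eta$ comes from $\CH^*_G(Z)$ and is therefore $A$-invariant. After inverting $e_{H^*}$, the localization theorem \cite{Qui71} expresses $\int^H_Z\omega$ as the usual sum over all components of $Z(\C)^H$. By Lemma~\ref{lem:iso}(b) and \eqref{eq:theta}, this sum is
\[
  \sum_Y\int_Y\frac{\eta}{e(\N_Y)}\sum_{g\in\F_p^r}\ \prod_i\Bigl(\Theta_i+\kappa_i\sum_lg_l\lambda_{li}\Bigr)^{n_i},
\]
where $Y$ runs through representatives of the orbits.

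For a polynomial in $g$ of degree at most $r(p-1)$, the sum over $\F_p^r$ is $(-1)^r$ times the coefficient of $(g_1\cdots g_r)^{p-1}$. In particular,
\begin{equation}\label{eq:low}
  \int^H_Z\eta\prod_i\Theta_i^{n_i}=0\qquad\text{if }\ \sum_in_i<r(p-1).
\end{equation}
In the product $\prod_i(\sum_lg_l\lambda_{li})^{p-1}$, that coefficient is $\det(\lambda_{li})^{p-1}$. This identity is due to Glynn \cite{Gly98}. It holds because linear substitutions preserve the ideal $(g_1^p,\dots,g_r^p)$ and act on the top degree of the quotient by a polynomial character, which one evaluates on diagonal matrices. Thus
\begin{equation}\label{eq:top}
  \int^H_Z\prod_i\Theta_i^{p-1}\doteq\Delta^{p-1}\ell(Z)=\psi(Z).
\end{equation}
The left side lies in $\HH^*(BH;\F_p)$ and the right side in $R[e_{H^*}^{-1}]$. By freeness, both lie in $R$. This proves (a).

Now let $\psi(Z)\in\F_p^\times$, so that $\dim Z=D$, and let $\alpha(\xi)=0$. By Step~1, the restriction of $X_i$ to $\tw Z$ is $p\theta_i$ for some $\theta_i\in\CH^{d_i}(\tw Z)$. The degree of $\prod_iX_i^{p-1}$ is the same on all fibres of $V\to U/G$. Hence
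\[
  \deg\prod_i\theta_i^{p-1}=p^{-r(p-1)}\int_{Z(\C)}\prod_iX_i^{p-1}=\int_{Z(\C)}\prod_i\Theta_i^{p-1}.
\]
By \eqref{eq:top}, this integer is prime to $p$, which proves (b).
\end{proof}

\section{The numerators generate the unit ideal}\label{sec:unit}

\subsection{Reduction to the universal case}

\begin{thm}\label{thm:univ}
For all $m\ge0$ and $r\ge1$ there is a smooth, projective, geometrically connected, certified $G$-variety $Z$ with $\psi(Z)\in\F_p^\times$. For $m=1$, it can be chosen to be $r$-certified.
\end{thm}

\begin{proof}[Proof of the first part of the Theorem, assuming Theorem~\ref{thm:univ}]
Choose a torsor $\xi$ over $k$ with $\sigma(\xi)=\sigma$ and $\beta(\xi)=\beta$. The variety $X:=\tw Z$ has dimension $D$. If $X_F$ has a zero-cycle of degree prime to $p$, then $\sigma\cup\beta$ vanishes over an extension of $F$ of degree prime to $p$, and hence over $F$. The converse is the Numerator Lemma.
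\end{proof}

\begin{proof}[Proof of the Norm Principle, assuming Theorem~\ref{thm:univ}]
Let $N$ be such that $Z$ is $N$-certified, and suppose $\sigma\cup\beta=0$. If $F$ has characteristic zero, the corresponding twist of $Z$ has a zero-cycle of degree prime to $p$. As $F$ is $p$-special, it has a rational point, and we obtain a certificate.

If $F$ has positive characteristic, it is perfect. Lift $\sigma$ and $\beta$ to the fraction field of the ring of Witt vectors of $F$. The lifts still have product zero, so they have a certificate of length $N$ over a finite extension of degree prime to $p$. The residue field of that extension is $F$, and the certificate specializes.
\end{proof}

\subsection{Outline of the proof in the universal case}

Call a $G$-variety \textbf{admissible} if it is smooth, projective, geometrically connected and certified. For $m\ge1$, let $\J\subset R$ be the homogeneous ideal generated by the numerators of all admissible varieties. We have to show that $\J=R$, and we use induction on $m$.

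\begin{description}
\item[Step 1.] The ideal $\J$ contains $\Psi:=\prod_{\lambda\in B\setminus0}\prod_{\chi\in C\setminus0}(\lambda+\chi)$. See Proposition~\ref{prop:first}.
\item[Step 2.] The ideal $\J$ is stable under certain divided differences. See Proposition~\ref{prop:stable}.
\item[Step 3.] Every ideal with these two properties is the unit ideal. See Proposition~\ref{prop:alg}.
\end{description}
The refinement for $m=1$ is proved in Section~\ref{sec:exact}.

\subsection{A first numerator}

We begin with the case $m=0$. Let $\mu_p\times\mu_p$ act projectively on $k_0^p$, the first factor by cyclic shifts and the second by the powers of $\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})$. Taking the $r$-fold tensor product, we obtain an action of $\mu_p^{2r}$ on
\[
  P:=\PP^{p^r-1}.
\]
Its twist by $\xi$ is the Severi--Brauer variety of an algebra of class $\pm\beta(\xi)$. So $P$ is certified. The $H$-fixed points are the $p^r$ coordinate points, which $A$ permutes simply transitively. The tangent weights at each of them are the non-zero elements of $B$. Thus $\ell(P)\doteq1/e_B$, and Theorem~\ref{thm:univ} holds for $m=0$.

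\begin{prop}\label{prop:first}
Let $m\ge1$, and assume Theorem~\ref{thm:univ} for the pair $(m-1,1)$. Then there is an admissible, $r$-certified variety $Z_1$ with $\psi(Z_1)\doteq\Psi$.
\end{prop}
\begin{proof}
Take the variety provided for $(m-1,1)$, and rename its characters $b_1$ and $a_1$ as $c_m$ and $a$. We obtain a variety $X$ that splits $\sigma\cup(a)$ and satisfies $\ell(X)\doteq1/e_C$.

Let $A':=\mu_p^r$, with characters $a'_1,\dots,a'_r$. Let $G\times A'$ act on $P\times X^r$ as follows. It acts on $P$ through the characters $a'_l$ and $b_l$. It acts on the $l$-th copy of $X$ through $c_1,\dots,c_m$ and $a_l+a'_l$. Define $Z_1$ to be the resolution of $(P\times X^r)/A'$.

Consider a point of $P\times X^r$ whose image in the quotient is fixed by $H$. Its stabilizer in $H\times A'$ surjects onto $H$, so it contains the graph of a homomorphism $H\to A'$, with components $h_l\in H^*$. Lemma~\ref{lem:iso}(a), applied to $X$, gives $c_1\wedge\dots\wedge c_m\wedge h_l=0$, that is, $h_l\in C$. Applied to $P$, it gives $\sum_lh_l\wedge b_l=0$. Hence all $h_l$ are zero, and the point itself is fixed by $H$.

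The group $A'$ acts simply transitively on $P^H$. So it acts freely at all such points, and the resolution does not affect them. It follows that $Z_1^H\cong(X^r)^H$, compatibly with $A$, and that
\[
  \ell(Z_1)=\ell(P)\,\ell(X)^r\doteq\frac1{e_B\,e_C^r},\qquad
  \psi(Z_1)\doteq\frac{e_{C\oplus B}}{e_B\,e_C}=\Psi.
\]

The locus where $A'$ acts freely is dense. A point on the twist by $\xi$ of its quotient yields classes $\epsilon_l\in\HH^1(F)$ with
\[
  \sum_l\epsilon_l\cup\xi(b_l)=0\qquad\text{and}\qquad\sigma(\xi)\cup\bigl(\xi(a_l)+\epsilon_l\bigr)=0.
\]
So $\beta(\xi)=\sum_l(\xi(a_l)+\epsilon_l)\cup\xi(b_l)$ is a certificate of length $r$. We conclude by Lemma~\ref{lem:open}.
\end{proof}

\subsection{Moving the presentation}

A \textbf{move} consists of a non-zero character $w\in G^*$ and a homomorphism $\phi\colon\mu_p\to G$ of one of the three types below. We regard $\phi$ as a linear form on $G^*$, and list its non-zero values on the standard basis.
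\begin{itemize}
\item[(S)] $w=\sum_l(x_la_l+y_lb_l)$ with $\sum_lx_ly_l=0$, and $\phi(a_l)=-y_l$, $\phi(b_l)=x_l$.
\item[(C)] $w=c_k$, and $\phi(c_i)=1$ for one index $i\ne k$.
\item[(T)] $w=c_k$, and $\phi(b_l)=1$ for one index $l$.
\end{itemize}
In each case $\phi(w)=0$. The \textbf{transvection} of the move is the automorphism $t(g):=g\cdot\phi(w(g))$ of $G$. It acts on characters by $\chi\mapsto\chi+\phi(\chi)w$.

Let $\nu\in F^\times$ satisfy $\xi(w)\cup(\nu)=0$, and put $\xi':=\xi\pm(\nu)\phi$. For types (S) and (C), bilinearity gives $\sigma(\xi')=\sigma(\xi)$ and $\beta(\xi')=\beta(\xi)$. For type (T), we have
\[
  \sigma(\xi')=\sigma(\xi),\qquad\beta(\xi)=\beta(\xi')\pm(\nu)\cup\xi(a_l),\qquad\sigma(\xi)\cup(\nu)=0.
\]
So a certificate of length $N$ for $\xi'$ gives one for $\xi$, of length $N$ for types (S) and (C), and of length $N+1$ for type (T).

\begin{movlem}\label{lem:move}
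Let $Z$ be admissible, and let $(w,\phi)$ be a move with transvection $t$. Then $Z^t$ is the manifold of complex points of an admissible variety, and there is an admissible variety $Z'$ with
\[
  \psi(Z)-\psi(Z^t)=\pm w|_H\cdot\psi(Z').
\]
If $Z$ is $N$-certified and the move has type {\rm(S)}, both new varieties are $N$-certified.
\end{movlem}
\begin{proof}
Let $\Gamma\subset\PP^2$ be the curve $s^p=x^p-y^p$. Let $G$ act on it by scaling $y$ by $w$, and let $\mu_p$ act by scaling $s$. Let $\mu_p$ act on $Z$ through $\phi$. Define $Z'$ to be the resolution of $(\Gamma\times Z)/\mu_p$. It is a geometrically connected $G$-variety over the line with coordinates $(x:y)$. Away from the points with $x^p=y^p$, it is the $Z$-bundle associated with the $\mu_p$-torsor $\Gamma$.

The twist $\tw\Gamma$ is the curve $s^p=x^p-ey^p$, where $(e)=\pm\xi(w)$. Consider an $F$-point $(x:y)$ with $\nu:=x^p-ey^p\ne0$. The fibre of $\tw{Z'}$ over it is the twist of $Z$ by $\xi\pm(\nu)\phi$. As $\nu$ is a norm from $F[T]/(T^p-e)$, we have $\xi(w)\cup(\nu)=0$. The remarks above and Lemma~\ref{lem:open} show that $Z'$ is certified, with the stated length.

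The fibre of $Z'$ over $(1:0)$ is $Z$. In the fibre over $(0:1)$, an element $g\in G$ acts by
\[
  [(0:1:s),z]\mapsto[(0:1:w(g)^{-1}s),\,gz]=[(0:1:s),\,t(g)z].
\]
So the complex points of this fibre form the manifold $Z^t$. Being a subvariety of $Z'$, the fibre is certified. Now apply the Divisor Lemma to the function $y/x$.
\end{proof}

The following linear substitutions $s$ of $R$ each change one variable. For each of them, $f-sf$ is divisible by the indicated linear form $w_s$, and we put $\partial_sf:=(f-sf)/w_s$.
\[
\begin{array}{rll}
  \text{(i)}&c_i\mapsto c_i+c_k\quad(i\ne k),&w_s=c_k;\\
  \text{(ii)}&b_l\mapsto b_l+c_k,&w_s=c_k;\\
  \text{(iii)}&b_l\mapsto b_l+b_k\quad(l\ne k),&w_s=b_k;\\
  \text{(iv)}&b_1\mapsto ub_1\quad(u\in\F_p^\times),&w_s=b_1.
\end{array}
\]
We have $\partial_s(fg)=(\partial_sf)g+s(f)\partial_sg$. So an ideal is stable under $\partial_s$ as soon as it contains the images of a set of generators.

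\begin{prop}\label{prop:stable}
The ideal $\J$ is stable under $\partial_s$ for all $s$ of types {\rm(i)--(iv)}. The ideal generated by the numerators of the $r$-certified admissible varieties is stable under those of types {\rm(iii)} and {\rm(iv)}.
\end{prop}
\begin{proof}
Suppose that $g=t_1\cdots t_j$ is a product of transvections of moves $(w_i,\phi_i)$ such that
\begin{itemize}
\item $g$ preserves $H$ and induces $s$ on $H^*$, and
\item each $w_i|_H$ is a scalar multiple of $w_s$, possibly zero.
\end{itemize}
The individual $t_i$ need not preserve $H$. Apply the Moving Lemma to $Z$, $Z^{t_1}$, $Z^{t_1t_2}$, and so on, and add the resulting equations. By \eqref{eq:twist}, we find that $\psi(Z)-s\psi(Z)$ is $w_s$ times a linear combination of numerators of admissible varieties. So it suffices to find such a product for each $s$, using only moves of type (S) in cases (iii) and (iv).

For (i) and (ii), take a single move of type (C) or (T). Write $t_w$ for the transvection of the move of type (S) with character $w$, and note that $t_w^{-1}=t_w^{p-1}$. For (iii), the transvections $t_{a_l}$, $t_{b_k}$ and $t_{a_l+b_k}$ commute, and $t_{a_l+b_k}t_{a_l}^{-1}t_{b_k}^{-1}$ acts on characters by
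\[
  b_l\mapsto b_l+b_k,\qquad a_k\mapsto a_k-a_l.
\]
The three characters restrict to $0$, $b_k$ and $b_k$ on $H$. For (iv), the transvections $t_{a_1}$ and $t_{b_1}$ generate the group $\SL_2(\F_p)$ acting on the span of $a_1$ and $b_1$. This group contains the map $a_1\mapsto u^{-1}a_1$, $b_1\mapsto ub_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}, except for the last sentence]
The case $m=0$ was treated above. For $m\ge1$, the induction hypothesis and Propositions~\ref{prop:first}, \ref{prop:stable} and \ref{prop:alg} give $\J=R$. The generators of $\J$ are homogeneous, so one of them is a non-zero constant.
\end{proof}

\subsection{Symbols of degree one}\label{sec:exact}

Let $m=1$ and $c:=c_1$. Moves of type (T) lengthen certificates. The next lemma shows that, modulo $c$, their effect can be obtained from moves of type (S).

\begin{lem}\label{lem:plane}
Let $Z$ be admissible and $r$-certified, and let $1\le l\le r$. Then there is an admissible, $r$-certified variety $Y_1$ with
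\[
  \psi(Y_1)\equiv\pm\,\partial\psi(Z)/\partial b_l\pmod c.
\]
\end{lem}
\begin{proof}
Let $(a_l,\phi)$ be the move of type (S), and put $\varepsilon:=(-1)^{p-1}$. Let $\Gamma_2\subset\PP^3$ be the surface
\[
  s^p=x^p-y^p-\varepsilon z^p.
\]
Let $G$ scale $y$ by $a_l$ and $z$ by $a_l+c$. As before, let $\mu_p$ scale $s$ and act on $Z$ through $\phi$. Let $W$ be the resolution of $(\Gamma_2\times Z)/\mu_p$. It is a $G$-variety over the plane with coordinates $(x:y:z)$.

We first show that $W$ is splitting. The twist of $\Gamma_2$ has the equation $s^p=\nu$, where
\[
  \nu=x^p-ey^p-\varepsilon efz^p,\qquad (e)=\pm\xi(a_l),\quad(f)=\pm\xi(c).
\]
If $i$ and $j$ are standard generators of the symbol algebra $(e,f)$, then $\nu=\Nrd(x-yi-zij)$. So $(e,f,\nu)=0$ whenever $\nu\ne0$. Therefore $\alpha(\xi\pm(\nu)\phi)=\alpha(\xi)$, and Lemma~\ref{lem:open} applies.

Let $Y_1$ and $Y_2$ be the preimages in $W$ of the lines $z=0$ and $y=0$. Near the branch curve, $\Gamma_2$ is the pull-back of the cover $s\mapsto s^p$ of $\mathbb A^1$ along a local equation $h$ of that curve. The map $h$ is smooth there. Its restrictions to the two lines are also smooth, since the lines meet the curve transversally. By functoriality, $W$, $Y_1$ and $Y_2$ are locally smooth pull-backs of the resolution of $(\mathbb A^1\times Z)/\mu_p$. In particular, $Y_1$ and $Y_2$ are smooth, and their parts away from the branch curve are dense.

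Thus $Y_1$ is birational to the variety $Z'$ of the Moving Lemma for $(a_l,\phi)$. So it is admissible and $r$-certified. The fibres of $Y_2$ over $(1:0:0)$ and $(0:0:1)$ are $Z$ and $Z^t$, where $t$ acts on characters by $b_l\mapsto b_l+a_l+c$. This automorphism preserves $H$ and induces $b_l\mapsto b_l+c$ on $H^*$. The Divisor Lemma, applied to $z/x$ on $Y_2$ and to $z/y$ on $W$, gives
\[
  \psi(Z)-t^*\psi(Z)=\pm c\,\psi(Y_2),\qquad\psi(Y_1)-\psi(Y_2)=\pm c\,\psi(W).
\]
As $\psi(W)\in R$ by the Numerator Lemma, the claim follows.
\end{proof}

\begin{proof}[Proof of the last sentence of Theorem~\ref{thm:univ}]
Let $I\subset R/(c)=\Sym B$ be the ideal generated by the numerators of the $r$-certified admissible varieties. By Lemma~\ref{lem:plane}, it is stable under partial derivatives. By Proposition~\ref{prop:stable}, its non-zero elements of least degree are fixed by the substitutions (iii) and (iv), which generate $\GL(B)$. By Proposition~\ref{prop:first}, it contains $e_B^{p-1}$, of degree $(p-1)(p^r-1)$. The Degree Lemma~\ref{lem:degree} shows that $I$ is the unit ideal.
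\end{proof}

\section{Complements}\label{sec:compl}

\subsection{The dimension is minimal}

\begin{proof}[Proof of the second part of the Theorem]
Let $\xi$ be the generic $G$-torsor, defined over $k$. Let $Z$ be as in Theorem~\ref{thm:univ}, and put $X:=\tw Z$ and $\alpha:=\alpha(\xi)$. Suppose that $\alpha$ has a $p$-generic splitting variety of dimension less than $D$, and let $Y$ be a smooth projective compactification of it.

As $\alpha$ vanishes over $k(X)$, there are a smooth projective variety $X'$ and morphisms
\[
  X\xleftarrow{\ f\ }X'\xrightarrow{\ h\ }Y,
\]
with $f$ generically finite of degree prime to $p$. Let $X_i$ be the classes from Step~1 of the Numerator Lemma, restricted to $X$. Let $Y_i\in\CH^{d_i}(Y)$ be lifts of the classes $x_i(Y,\alpha)$. Both $f^*X_i$ and $h^*Y_i$ lift $x_i(X',\alpha)$. So
\[
  h^*Y_i=f^*X_i+p\,\eta_i\qquad\text{for some }\eta_i\in\CH^{d_i}(X').
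\]
The product $\prod_iY_i^{p-1}$ has codimension $D>\dim Y$, so it vanishes. Pull it back to $X'$, expand, and push forward to $X$. We obtain
\[
  0=\deg(f)\,\deg\prod_iX_i^{p-1}+\sum_{(n_i)}p^{\,r(p-1)-\sum n_i}\,\deg\Bigl(\eta_{(n_i)}\prod_iX_i^{n_i}\Bigr),
\]
where the sum is over tuples with $\sum n_i<r(p-1)$, and $\eta_{(n_i)}\in\CH^*(X)$.

Since $\xi$ is generic, homotopy invariance and localization show that $\CH^*_G(Z)\to\CH^*(X)$ is surjective. We may therefore take the $\eta_{(n_i)}$ to be equivariant classes, and compute the degrees on $Z(\C)$, where $X_i=p\,\Theta_i$. Divide the equation by $p^{r(p-1)}$. By \eqref{eq:low}, every term of the sum is then divisible by $p$. By \eqref{eq:top}, the first term is not. This is a contradiction.
\end{proof}

\subsection{Quadratic forms}

\begin{proof}[Proof of the Corollary]
Let $p=2$. We use the isomorphisms $I^n/I^{n+1}\cong\HH^n$ \cite{OVV07}, and the Arason--Pfister Hauptsatz: an $n$-fold Pfister form in $I^{n+1}$ is hyperbolic. A $2$-special closure of $F$ is a union of extensions of odd degree, so we may assume that $F$ is $2$-special.

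If $d=0$ there is nothing to prove. If $d$ is odd, then $\pi\in I^{m+1}F$, so $\pi$ is hyperbolic and we can take $\tau'=0$. Otherwise let $\epsilon$ be the signed discriminant of $\tau$. Then $\pi\otimes\pf\epsilon\in I^{m+2}F$, so this form is hyperbolic. Hence $\pi\otimes\tau$ is Witt equivalent to $\pi\otimes\tau_1$, where
\[
  \tau_1:=\tau\perp-\pf\epsilon\ \in I^2F.
\]
The Clifford invariant $\beta$ of $\tau_1$ is a sum of $r=d/2$ symbols. If $\sigma$ is the symbol of $\pi$, then $\sigma\cup\beta=0$.

By the Norm Principle, $\beta=\sum_{i=1}^N(x_i,y_i)$ with $\sigma\cup(x_i)=0$. So the forms $\pi\otimes\pf{x_i}$ are hyperbolic. The form
\[
  \tau':=\tau_1\perp-\pf{x_1,y_1}\perp\dots\perp-\pf{x_N,y_N}
\]
lies in $I^3F$ and has dimension $d+2+4N$, and $\pi\otimes\tau'$ is Witt equivalent to $\pi\otimes\tau$.
\end{proof}

\section{Appendix: Ideals stable under divided differences}

This appendix is purely algebraic. Its one external input is Dickson's theorem \cite{Dic11}: if $\dim V=n\ge 1$, then a non-constant homogeneous $\GL(V)$-invariant in $\Sym V$ has degree at least $p^n-p^{n-1}$. For a power $q$ of $p$ and an ideal $I$, we write $I^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $I$.

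\begin{deglem}\label{lem:degree}
Let $\dim V=n\ge1$, and let $I\subset\Sym V$ be a homogeneous ideal that is stable under all partial derivatives. Suppose that $I$ contains a non-zero element of degree less than $(p-1)p^n$, and that its non-zero elements of least degree are $\GL(V)$-invariant. Then $I$ is the unit ideal.
\end{deglem}
\begin{proof}
A non-zero element of least degree has vanishing derivatives, so it is a $p$-th power $f^p$. Then $f$ is an invariant of degree less than $p^n-p^{n-1}$, and hence a constant.
\end{proof}

From now on, let $m\ge1$, and let $\J\subset R$ be a homogeneous ideal that is stable under $\partial_s$ for all $s$ of types (i)--(iv). Since $s=1-w_s\partial_s$, it is stable under each $s$ as well. Let $\bar\J$ be its image in $R/(C)=\Sym B$.

\subsection{Higher derivatives}

Fix one variable $x:=b_l$. For a subspace $U\subset C$, define
\[
  T_Uf:=\frac1{e_U}\sum_{\chi\in U}f(x+\chi),
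\]
the other variables being kept fixed. This is Newton's divided difference of $f$ at the nodes $x+\chi$, because $\prod_{\chi'\ne\chi}(\chi-\chi')=e_U$ for each $\chi\in U$. So $T_Uf$ is a polynomial. Modulo $C$, the operator $T_U$ is the Hasse derivative of order $|U|-1$ with respect to $x$.

\begin{lem}\label{lem:T}
We have $T_C(\J)\subset\J$.
\end{lem}
\begin{proof}
We prove that $T_U(\J)\subset\J$ for $U=\langle c_1,\dots,c_k\rangle$, by induction on $k$. Let $c:=c_k$ and $U':=\langle c_1,\dots,c_{k-1}\rangle$, and let $s_0$ be the substitution $x\mapsto x+c$. Since $(1-s_0)^{p-1}=\sum_{j=0}^{p-1}s_0^j$, we have
\[
  \partial_{s_0}^{\,p-1}\,T_{U'}=\rho\,T_U,\qquad
  \rho:=\frac{e_U}{c^{p-1}e_{U'}}\doteq\prod_{j\in\F_p^\times}\ \prod_{\chi\in U'\setminus0}(\chi+jc).
\]
For $k=1$, the operator $T_{U'}$ is the identity and $\rho$ is a unit, so we are done.

Let $k\ge2$. By induction, $\rho$ belongs to the homogeneous ideal
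\[
  \mathfrak a:=\{h\in\Sym U\mid h\,T_U(\J)\subset\J\}.
\]
Let $s$ be a substitution of type (i) that involves only $c_1,\dots,c_k$. It commutes with $T_U$, and so does $\partial_s$. Hence $\mathfrak a$ is stable under $s$. For $h\in\mathfrak a$ and $f\in\J$, we have
\[
  (\partial_sh)\,T_Uf=\partial_s(h\,T_Uf)-s(h)\,T_U(\partial_sf)\ \in\J.
\]
So $\mathfrak a$ is stable under $\partial_s$.

We apply the Degree Lemma to the image $\bar{\mathfrak a}$ of $\mathfrak a$ in $\Sym(U/\langle c\rangle)$. It is stable under partial derivatives, since the divided difference for $c_i\mapsto c_i+c$ is $-\partial/\partial c_i$ modulo $c$. It contains the image of $\rho$, which is non-zero of degree $(p-1)(p^{k-1}-1)$.

Finally, let $d$ be the least degree of a non-zero element of $\bar{\mathfrak a}$. For every $h\in\mathfrak a$ of degree $d$, the element $\partial_sh\in\mathfrak a$ has smaller degree. So it vanishes modulo $c$, and $sh\equiv h$ modulo $c$. The substitutions $s$ generate $\SL(U)$ and preserve the degree $d$ part of $\mathfrak a$. Therefore $gh\equiv h$ modulo $c$ for all $g\in\SL(U)$. The stabilizer of the line $\langle c\rangle$ in $\SL(U)$ maps onto $\GL(U/\langle c\rangle)$, so the image of $h$ is invariant under the latter group.

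Thus $\bar{\mathfrak a}$ is the unit ideal. As $\mathfrak a$ is homogeneous, it is the unit ideal too.
\end{proof}

\subsection{Frobenius descent}

\begin{prop}\label{prop:alg}
If $\J$ contains $\Psi=\prod_{\lambda\in B\setminus0}\prod_{\chi\in C\setminus0}(\lambda+\chi)$, then $\J=R$.
\end{prop}
\begin{proof}
Put $q:=p^m$ and $e:=e_B$. The image of $\Psi$ in $\bar\J$ is $e^{q-1}$.

By Lemma~\ref{lem:T}, the ideal $\bar\J$ is stable under the Hasse derivative of order $q-1$ in each variable $x=b_l$. Write $f\in\bar\J$ as $\sum_{j<q}x^jf_j$, where $x$ occurs in $f_j$ only through $x^q$. By Lucas' theorem, this derivative sends $x^{q-1-j}f$ to $f_j$. So all $f_j$ lie in $\bar\J$. Treating the variables in turn, we see that $\bar\J$ is generated by $q$-th powers.

For $0\le k\le m$, define
\[
  I_k:=\{f\in\Sym B\mid f^{p^k}\in\bar\J\}.
\]
The ring $\Sym B$ is free over its subring of $p^k$-th powers. Hence $\bar\J=I_k^{[p^k]}$, and $I_k=I_{k+1}^{[p]}$ for $k<m$. In particular, $I_k$ is stable under partial derivatives for $k<m$.

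Each $I_k$ is also stable under $\partial_s$ for $s$ of type (iii) or (iv). Indeed, for $f\in I_k$ we have
\[
  w_s^{p^k-1}\,(\partial_sf)^{p^k}=\partial_s\bigl(f^{p^k}\bigr)\ \in\bar\J=I_k^{[p^k]}.
\]
The monomial $w_s^{p^k-1}$ is part of a basis of $\Sym B$ over the $p^k$-th powers, so $\partial_sf\in I_k$.

We now show by induction on $k$ that
\[
  e^{\,p^{m-k}-1}\in I_k.
\]
This holds for $k=0$. Suppose that it holds for some $k<m$, and consider the ideal
\[
  K:=\{f\mid f\,e^{\,p^{m-k}-p}\in I_k\}.
\]
The polynomial $e^{\,p^{m-k}-p}$ is a $\GL(B)$-invariant $p$-th power. So $K$ is stable under partial derivatives and under the $\partial_s$ of types (iii) and (iv). Its non-zero elements of least degree are killed by these $\partial_s$, and are therefore $\GL(B)$-invariant. Moreover, $K$ contains $e^{p-1}$, which has degree $(p-1)(p^r-1)$. By the Degree Lemma, $1\in K$. This means that
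\[
  \bigl(e^{\,p^{m-k-1}-1}\bigr)^p\in I_k,
\]
which is the claim for $k+1$.

For $k=m$ we obtain $1\in I_m$, and hence $1\in\bar\J$. As $\J$ is homogeneous, $\J=R$.
\end{proof}

\end{document}
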